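\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Measures of maximal entropy below H\"older regularity]{Measures of maximal entropy for surface diffeomorphisms with non-H\"older derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\htop}{h_{\rm top}}

\begin{document}

\begin{abstract}
Let $\omega$ be any modulus of continuity which is not H\"older, and let $Y$ be any subshift with positive entropy. We show that every closed surface has a diffeomorphism with $\omega$-continuous derivative whose measures of maximal entropy are precisely isomorphic copies of those of $Y$. Thus H\"older continuity of the derivative is the exact threshold for Sarig's theorems that, in positive entropy, the ergodic measures of maximal entropy are at most countable in number and Bernoulli up to a period. Below the threshold, and in particular in class $C^1$, there can be uncountably many, and every ergodic system of finite positive entropy occurs as a unique measure of maximal entropy.
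\end{abstract}

\maketitle

\section{Introduction}

We ask how much regularity is needed to restrict the measures of maximal entropy (MME) of a surface diffeomorphism. The answer is that the restrictions begin exactly at H\"older continuity of the derivative. In Theorem \ref{main} we take \emph{any} modulus of continuity $\omega$ which is not H\"older and \emph{any} subshift $Y$ with positive entropy, and we construct a surface diffeomorphism with $\omega$-continuous derivative whose MMEs are copies of the MMEs of $Y$. The diffeomorphism is $C^\infty$ away from one point. The modulus may be far stronger than Dini's condition requires. For example, $\omega(t)=t^{1/\log\log(1/t)}$ for small $t$ is allowed.

When the derivative is H\"older and the entropy is positive, MMEs are very constrained. Sarig proved that there are at most countably many ergodic MMEs \cite{S13}, and that each is the product of a Bernoulli shift and a finite rotation \cite{S11}. Buzzi, Crovisier and Sarig \cite{BCS} obtained finiteness in class $C^\infty$, and uniqueness for transitive maps. Lin and Tian \cite{LT1} have recently shown that a transitive $C^{1+\alpha}$ map has at most one. Boyle and Buzzi \cite{BB} showed that a $C^{1+\alpha}$ surface diffeomorphism is Borel isomorphic to a Markov shift up to zero entropy measures, and asked what remains of this picture in class $C^1$.

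Suitable choices of $Y$ show that countability, the Bernoulli property and the Markov model all fail as soon as the H\"older condition is weakened by any amount. In every such class, each ergodic system of finite positive entropy is the unique MME of some diffeomorphism, and a single transitive set can carry any finite number, countably many, or uncountably many ergodic MMEs. Suspending gives corresponding examples of three-dimensional flows.

Our starting point is the theorem of Kucherenko and Thompson \cite{KT2}, extending \cite{KT1}, that the MMEs of any positive entropy subshift lift to exactly the MMEs of some suspension flow over the full shift. See also Iommi and Velozo \cite{IV}. Their roof function is continuous, while a H\"older roof forces uniqueness. Theorem \ref{main} is a differentiable counterpart in which there is no roof function to choose. Among earlier results on surfaces, B\'eguin, Crovisier and Le Roux \cite{BCL} realized large classes of ergodic systems by homeomorphisms. Bonatti, Crovisier and Shinohara \cite{BCSh}, following Pugh \cite{P}, showed that Pesin's stable manifold theorem fails in class $C^1$. In dimension at least three, smoothness is much less restrictive \cite{LT2}. The construction closest to ours is Buzzi's $C^r$ surface diffeomorphism with no MME \cite{B14}. Like his, ours adds small oscillations along a homoclinic tangency, a device due to Newhouse \cite{N} and developed in \cite{DN}. We solve for orbits by the contraction argument of the anti-integrable limit \cite{AA}, and we cut sequences into blocks with Krieger's markers.

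The new ingredient is a perturbation which multiplies one prescribed orbit segment by a prescribed factor and affects no other recurrent orbit. We make the segment start and end in a very thin branch of the return map, so that its stable and unstable strips are surrounded by wide gaps. At a well chosen intermediate time the two strips have comparable widths and cross at a small angle, and there we make one zigzag across the other. The extra crossings reward orbits which imitate $Y$ for a long time, and so they play the part of the roof function in \cite{KT2}. We repeat this at infinitely many scales. Only orbits which collect rewards at all large scales can reach the entropy of $Y$, and these orbits encode points of $Y$.

Section \ref{s.prelim} contains an entropy bound, the markers and the return map. The main theorem is stated and proved in \S\ref{s.main}, and its consequences are drawn in \S\ref{s.app}.

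\section{Preliminaries}\label{s.prelim}

\subsection{Moduli of continuity and entropy}
A \emph{modulus of continuity} is a continuous, concave, non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. It is \emph{H\"older} if $\omega(t)=O(t^\alpha)$ as $t\to0$ for some $\alpha>0$. A $C^1$ map is of class $C^{1+\omega}$ if $|Df(z)-Df(z')|\le C\omega(|z-z'|)$ in charts. By concavity,
\begin{equation}\label{concave}
\min\{1,t/\tau\}\le\omega(t)/\omega(\tau)\qquad(t,\tau>0).
\end{equation}

Measures are invariant Borel probability measures, and an MME is one whose entropy equals the topological entropy. A measure is an MME if and only if almost all of its ergodic components are. We use the following standard bound.

\begin{lem}\label{tiles}
Let $\nu$ be an ergodic measure for the two-sided shift on a countable alphabet, and let $\nu(E)>0$. Suppose that cutting a typical sequence at its visits to $E$ produces only words from a set $\mathcal T$ with $\sum_{u\in\mathcal T}e^{-h|u|}<1$. Then $\nu$ has entropy less than $h$.
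\end{lem}

\begin{proof}
The words form a generator for the induced map on $E$. If $(q_u)$ is their distribution, then $\sum q_u|u|=1/\nu(E)$ by Kac's formula. By Abramov's formula and Jensen's inequality, the entropy of $\nu$ is at most
\[
-\nu(E)\sum q_u\log q_u\le\nu(E)\Big(h\sum q_u|u|+\log\sum e^{-h|u|}\Big)<h.\qedhere
\]
\end{proof}

\subsection{Markers}
A \emph{subshift} is a closed set $Y\subset\{1,\dots,N\}^\Z$ which is invariant under the shift $\sigma$. Let $Y'$ be the set of non-periodic $\xi\in Y$ in which every word that occurs does so infinitely often in both directions. It has full measure for every non-atomic ergodic measure.

\begin{lem}\label{markers}
Let $p_0=1$ and let $p_n\ge5p_{n-1}$ be integers. For $\xi\in Y'$ there are sets $\Z=T_0(\xi)\supset T_1(\xi)\supset\cdots$, with $T_n(\sigma\xi)=T_n(\xi)-1$ and with $T_n$ constructed from $p_1,\dots,p_n$ only, such that:
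\begin{enumerate}
\item $T_n(\xi)$ is unbounded in both directions and its gaps lie in $[p_n,5p_n]$;
\item the map $T_n:Y'\to\{0,1\}^\Z$ is continuous;
\item there is $C_n$ such that, for any interval $J$, the symbols of $\xi$ within distance $C_n$ of $J$ leave at most $C_n$ possibilities for $(T_1(\xi)\cap J,\dots,T_n(\xi)\cap J)$.
\end{enumerate}
\end{lem}

\begin{proof}
Krieger's marker lemma \cite[Lemma 10.1.8]{LM} gives a clopen subset of $Y$ which meets every non-periodic orbit and has return times at least $2p_n$. A point of $Y'$ visits it infinitely often in both directions. Given consecutive visits $t<t'$, mark those of the times $t,t+2p_n,t+4p_n,\dots$ which are at most $t'-2p_n$. The gaps between marks lie in $[2p_n,4p_n)$. Move each mark to the first element of $T_{n-1}(\xi)$ at or after it, and call the result $T_n(\xi)$. Then (1) and (2) hold. Before they are moved, the marks in an interval are determined by the visits within a bounded distance of it and one residue modulo $2p_n$. This gives (3) by induction.
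\end{proof}

\subsection{A return map near a saddle}\label{s.return}
Let $b\ge100$ and $0<\delta\le\varepsilon^2$, where $\varepsilon\le1/100$ is an absolute constant fixed below. Choose a compactly supported $C^\infty$ vector field on $\R^2$, with flow $\varphi_t$, such that:
\begin{itemize}
\item it equals $(\log b)(x\partial_x-y\partial_y)$ on $Q=[-2,2]^2$, and its first component is non-positive on $\{x\le-2\}$;
\item for $|y|\le1/10$ we have $\varphi_1(1,y)=(y/2-\delta,1)$, and on the way the orbit leaves $Q$ once, through the right side, and re-enters through the top.
\end{itemize}
Such a field is obtained by joining the right side of $Q$ to the top by a flow box which goes around the corner $(2,2)$. Put
\[
I=[1-\varepsilon,1+\varepsilon],\qquad W=[1-2\varepsilon,1+2\varepsilon]\times[-2\varepsilon,2\varepsilon].
\]
Since $\varphi_1$ commutes with the flow, $\varphi_1(x,y)=(x(xy/2-\delta),1/x)$ for $1/2\le x\le2$ and $|xy|\le1/10$. Let $G:\R^2\to\R$ be a $C^1$ function with
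\begin{equation}\label{Gcond}
-\delta\le G\le\delta/10,\qquad|DG|\le\varepsilon,\qquad G(x,y)=-\delta\ \text{ for }x\notin I.
\end{equation}
Take a smooth $\psi:\R^2\to[0,1]$, supported in the interior of $W$ and equal to $1$ on $I\times[-\varepsilon,\varepsilon]$, with $|D\psi|=O(1/\varepsilon)$. Define
\begin{equation}\label{fdef}
f=(1-\psi)\,\varphi_1+\psi\cdot\big(y/2+G(x,y),\,2-x\big).
\end{equation}
On $W$ the two maps being interpolated differ by $O(\varepsilon^2)$, and their derivatives differ by $O(\varepsilon)$, with absolute constants. So $\varphi_1^{-1}\circ f$ is $O(\varepsilon)$-close to the identity in $C^1$. We fix $\varepsilon$ so that this distance is less than $1/2$. Then $f$ is a compactly supported diffeomorphism. Using a chart, we regard it as a diffeomorphism of any given closed surface.

Let $\Omega$ be the set of points whose $f$-orbit visits $W$ infinitely often in both directions. For such an orbit, write $t_i$ for the times of the visits, $z_i=(x_i,y_i)$ for the visits, and $\ell_i=t_{i+1}-t_i-1$.

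\begin{lem}\label{return}
Every ergodic measure of positive entropy is carried by $\Omega$. For an orbit in $\Omega$ we have $x_i\in I$ and
\begin{equation}\label{R}
y_i=b^{-\ell_{i-1}}(2-x_{i-1}),\qquad G(z_i)=b^{-\ell_i}x_{i+1}-y_i/2.
\end{equation}
The sign of $G(z_i)$ depends only on $(\ell_{i-1},\ell_i)$, and
\begin{equation}\label{size}
0.4\,b^{-m}\le|G(z_i)|\le1.1\,b^{-m},\qquad m=\min\{\ell_{i-1},\ell_i\}.
\end{equation}
Conversely, a bi-infinite solution of \eqref{R} with $x_i\in I$ and integers $\ell_i$ satisfying $b^{-\ell_i}\le\delta$ is the sequence of visits of an orbit in $\Omega$.
\end{lem}

\begin{proof}
A measure which gives no mass to $W$ is $\varphi_1$-invariant, and flows on surfaces have zero entropy \cite{Y}. This proves the first claim.

Write $f(z_i)=(X,X')$. If $X\le0$, the orbit tends to the origin or leaves through the left side of $Q$, and it never returns to $W$. So $X>0$. The flow line then crosses $Q$ along the hyperbola $xy=H$ with $H=XX'$, and each further circuit replaces $H$ by $H/2-\delta$. Hence $0<x_{i+1}y_{i+1}\le XX'$, and all the $y_i$ are positive. As $X\le0.53y_i+\delta/10$, we get $y_{i+1}\le0.6y_i+0.11\delta$, so $\sup y_i\le0.3\delta$. It follows that $XX'<\delta$, so the next visit occurs during the first crossing of $Q$. It also follows that $x_i\in I$, because otherwise both maps in \eqref{fdef} have negative first coordinate at $z_i$. Thus $\psi(z_i)=1$ and
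\[
z_{i+1}=\big(b^{\ell_i}(y_i/2+G(z_i)),\ b^{-\ell_i}(2-x_i)\big),
\]
which is \eqref{R}. The same formula proves the converse. Finally, $x_{i+1}$ and $2-x_{i-1}$ are within $1/100$ of $1$. So \eqref{R} gives \eqref{size}, with $G(z_i)>0$ exactly when $\ell_i\le\ell_{i-1}$.
\end{proof}

We note that \eqref{R}, with $x_i\in I$, is \emph{deterministic} in both directions. Indeed, the number $b^{-\ell_i}x_{i+1}$ determines $\ell_i$ and $x_{i+1}$, the number $y_i$ determines $\ell_{i-1}$ and $x_{i-1}$, and $y\mapsto y/2+G(x,y)$ is injective.

\section{Main Result}\label{s.main}

\begin{thm}\label{main}
Let $\omega$ be a modulus of continuity which is not H\"older, let $M$ be a closed surface, and let $Y$ be a subshift with topological entropy $h>0$. There exist a $C^{1+\omega}$ diffeomorphism $f$ of $M$, which is $C^\infty$ away from one point, an invariant Borel set $Y''\subset Y$ of full measure for every non-atomic ergodic measure, and a Borel injection $\iota:Y''\to M$ with $\iota\circ\sigma=f\circ\iota$, such that $\htop(f)=h$ and $\mu\mapsto\iota_*\mu$ is a bijection from the MMEs of $Y$ onto the MMEs of $f$. Moreover, $\iota(Y'')$ lies in the closure of a single orbit.
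\end{thm}

The hypothesis on $\omega$ cannot be weakened, by Sarig's theorems. See Corollary \ref{threshold}.

The proof occupies the rest of this section. Let $Y$ have $N$ symbols and put $b=N^{400}$. We define $f$ by \eqref{fdef} with $G=\sum_{n\ge0}G_n$, and we call $n$ the \emph{level}. The construction depends on integers $m_0<m_1<\cdots$, chosen in turn. We set $\eta_n=b^{-m_n}$, $\delta=3\eta_0$, and for $n\ge1$
\[
p_n=2^{n+3}m_n,\qquad\theta_n=\eta_n^{1/4},\qquad\lambda_n=\eta_n^{3/4},\qquad\rho_n=10^{-n-1}\varepsilon.
\]
We always take $m_n\ge20p_{n-1}$. Every requirement on $m_n$ will hold for all large values, except for \eqref{choice}, which holds for infinitely many. The letter $C$ denotes absolute constants, while $C_*$ may depend on the earlier levels but not on $m_n$.

\subsection{Labels}
We first split the information in $Y$ among the levels, so that no finite set of levels has full entropy. An \emph{$n$-block} of $\xi\in Y'$ is an interval $[t,t')$ between consecutive elements of $T_n(\xi)$. Its \emph{sub-blocks} are the $(n-1)$-blocks inside it. Every time is \emph{$0$-hidden}. A time is \emph{$n$-hidden} if it is $(n-1)$-hidden and its $(n-1)$-block begins at or after the midpoint of its $n$-block. The proportion of $n$-hidden times in an $n$-block is then at most $2^{-n}$.

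The \emph{label} of an $n$-block records its length, the relative positions of $T_1(\xi),\dots,T_{n-1}(\xi)$ in it, and the symbols of $\xi$ at those of its times which are not $n$-hidden. It determines the labels of the sub-blocks. Let $\B_n$ be the finite set of labels of $n$-blocks, and write $|B|$ for the length. We claim that, for large $m_n$,
\begin{equation}\label{count}
\sum_{B\in\B_n}e^{-h_n|B|}\le100^{-n},\qquad\text{where }h_n=(1-4^{-n})h.
\end{equation}
This inequality implies, by induction on $d$, that there are at most $e^{h_nd}$ strings of labels from $\B_n$ with total length $d$.

There is one label of level $0$, so \eqref{count} holds for $n=0$. A label of level $n$ and length $d$ consists of a word of $Y$, with its markers of levels below $n$, followed by a string of labels from $\B_{n-1}$. Both parts have length within $5p_{n-1}$ of $d/2$. By Lemma \ref{markers}(3) and the inductive hypothesis, the number of such labels is at most $\exp\big((\frac12(h+h_{n-1})+o(1))d\big)$ as $m_n\to\infty$. Since $\frac12(h+h_{n-1})<h_n$ and $d\ge p_n$, the claim follows.

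\subsection{Bumps and words}
Fix a smooth $\beta_0:\R\to[0,3]$ which vanishes for $|x-1|\le\varepsilon/2$ and equals $3$ outside $I$, such that $\{0<\beta_0<2\}$ consists of two intervals on which $|\beta_0'|\ge10\beta_0$. These intervals are the \emph{laps} of level $0$. Put $G_0(x,y)=g_0(x)=-\eta_0\beta_0(x)$. We take $m_0$ so large that $\delta\le\varepsilon^2$, $|DG_0|\le\varepsilon$, and
\begin{equation}\label{m0}
6\sum_{m\ge m_0}\sum_{\ell\ge m}e^{-h\ell}\le\frac12.
\end{equation}

Fix a smooth $\beta:\R\to[-3,3]$ with support $[-5,5]$ and with $\beta(u)=u$ on $[-2,2]$, such that $\{u\in(-5,5):|\beta(u)|<2\}$ consists of three intervals, on each of which $\beta$ is strictly monotone and $|\beta'|\ge|\beta|/2$. For $n\ge1$, put $a_n=1+3\rho_n$, $c_n=1+6\rho_n$, and
\[
g_n(x)=\eta_n\beta\Big(\frac{x-a_n}{\lambda_n}\Big)+\eta_n\beta\Big(\frac{x-c_n}{\lambda_n}\Big).
\]
We assume $10\lambda_n\le\rho_n$. The three intervals give six \emph{laps} of level $n$, on which $|g_n'|\ge10|g_n|$. We call $[a_n-\rho_n,a_n+\rho_n]$ the \emph{gate} of level $n$. Fix a smooth $\chi:\R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. We will take
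\begin{equation}\label{Gn}
G_n(x,y)=g_n(x)\chi(y/\rho_n)+\sum_v\Phi_v(x,y),
\end{equation}
where the finitely many functions $\Phi_v$ are supported in disjoint boxes
\begin{equation}\label{boxes}
R_v\subset\{|x-c_n|\le2\lambda_n,\ |y|\le2\eta_n\}.
\end{equation}
Thus $G_n$ is supported in $K_n=[1+2\rho_n,1+7\rho_n]\times[-\rho_n,\rho_n]$. These rectangles have disjoint projections to the $x$-axis, and $G=G_n$ on $K_n$.

Each lap of level $n$ is a \emph{letter} $\alpha$ of level $n$, with associated function $g_\alpha=g_n$. A point outside the boxes \emph{carries} $\alpha$ if its first coordinate lies in that lap. The lap centered at $a_n$ is denoted $\mathbf a_n$, and for this letter we extend $g_\alpha(x)=\theta_n(x-a_n)$ affinely to $\R$. The boxes will contribute further letters, called \emph{zigzag letters}. These and the $\mathbf a_n$ are the \emph{affine letters}. An affine letter $\alpha$ of level $n$ has an affine function $g_\alpha$ with
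\begin{equation}\label{slopes}
\theta_n/2\le|g_\alpha'|\le2\theta_n,\qquad g_\alpha^{-1}[-2\eta_n,2\eta_n]\subset I.
\end{equation}

A \emph{word} is a finite or bi-infinite increasing sequence of integer times $t_i$ with letters $\alpha_i$. All other times are blank, and $\ell_i=t_{i+1}-t_i-1$ as before. A word of affine letters is \emph{spaced} if each letter of level $n$ is at distance more than $m_n$ from its neighbors. For a spaced word, consider the linear system
\begin{equation}\label{A}
g_{\alpha_i}(x_i)=b^{-\ell_i}x_{i+1}-y_i/2,\qquad\text{where }y_i=b^{-\ell_{i-1}}(2-x_{i-1}).
\end{equation}
If the word is finite, we add a boundary time at each end, respecting the spacing, and prescribe values of $x$ in $I$ at those two times.

\begin{lem}\label{linear}
The system \eqref{A} has a unique solution with all $x_i\in I$. If two bi-infinite words agree from index $i-j$ to index $i+j$, their solutions differ at $i$ by at most $2^{-j}$. For a finite word, each $x_i$ is an affine function of the boundary values, with coefficients of modulus at most $1$. Deleting the first or last letter $\alpha$ divides the modulus of the determinant of the system by a number between $\frac12|g_\alpha'|$ and $\frac32|g_\alpha'|$.
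\end{lem}

\begin{proof}
At a letter of level $n$, the right side of \eqref{A} lies in $[-1.1\eta_n,1.1\eta_n]$. By \eqref{slopes}, applying $g_{\alpha_i}^{-1}$ gives a point of $I$, and the dependence on $(x_{i-1},x_{i+1})$ has Lipschitz constant at most $3\lambda_n\le1/2$ in the supremum norm. This proves all but the last claim. If the first letter has index $1$, the ratio of the determinants is the Schur complement $g'_{\alpha_1}-b^{-\ell_1}\partial x_2/\partial x_1$, where $x_1$ is a boundary value for the shorter word. Its second term has modulus at most $\frac12|g'_{\alpha_1}|$. The last letter is treated in the same way.
\end{proof}

Each zigzag letter will come with a finite pattern of letters of lower level around it, called its \emph{frame}. A spaced word is \emph{admissible} if every zigzag letter, of level $n$ say, sits in a copy of its frame with $\mathbf a_n$ at both ends. We will arrange the following property for each $n\ge1$.
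\begin{itemize}
\item[$(P_n)$] In a solution of \eqref{A} for an admissible word, the point $z_i=(x_i,y_i)$ at a letter $\alpha$ of level $n$ lies in $K_n$, carries $\alpha$, and satisfies $G_n(z_i)=g_\alpha(x_i)$.
\end{itemize}
For $\alpha=\mathbf a_n$ this is immediate, since \eqref{A} gives $|x_i-a_n|\le1.1\lambda_n$ and $0<y_i\le1.1\eta_n$.

\subsection{Frames}
For $n\ge1$, each $B\in\B_n$ will be given an admissible word $w(B)$ on $[0,|B|]$. It has $\mathbf a_n$ at both ends and one zigzag letter of level $n$, which determines $B$. Its other letters have lower level. The label of level $0$ is given the empty word. Suppose that the levels below $n$ have been constructed. Until the end of \S\ref{s.reg} we drop the index $n$ from $\eta,\theta,\lambda,\rho$.

Let $B\in\B_n$ and $d=|B|$, and let $s$ be an integer with $m_n<s<d-m_n$. We \emph{keep} a sub-block if its closure is at distance more than $m_n$ from $\{0,s,d\}$. The other sub-blocks form at most three intervals, of total length at most $4m_n+20p_{n-1}\le5m_n$. On the closure of each kept sub-block we write the word of its label. The result, together with the three marked times $0,s,d$, is a \emph{frame} of level $n$ and length $d$.

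Number the marked times and the times of the letters as
\[
0=t_{-q}<\dots<t_0=s<\dots<t_r=d.
\]
On each side of $s$ we have an admissible word, possibly empty. Solving \eqref{A} on the two sides, with boundary values $x_{-q},x_0,x_r\in I$, gives
\begin{equation}\label{SU}
b^{-\ell_0}x_1=S(x_0)+\kappa^+(x_r-a_n),\qquad y_0=U(x_0)+\kappa^-(x_{-q}-a_n).
\end{equation}
Here $S$ and $U$ are affine, $0<S,U\le1.1\eta$ on $I$, and $|S'|,|U'|,|\kappa^\pm|\le\eta$. The numbers $\kappa^\pm$ measure the widths of the stable and unstable strips. We choose $s$ to balance them. Put $\kappa=\min\{|\kappa^+|,|\kappa^-|\}$.

\begin{lem}\label{balance}
We can choose $s$ so that $(2b)^{-5p_n}\le\kappa\le|\kappa^\pm|\le C_*\kappa$.
\end{lem}

\begin{proof}
Let $D^\pm$ be the determinants of the two tridiagonal systems, equal to $1$ for an empty word. By Cramer's rule,
\[
|\kappa^+|=\frac{b^{-(\ell_0+\dots+\ell_{r-1})}}{|D^+|},\qquad
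|\kappa^-|=\frac{2^{1-q}\,b^{-(\ell_{-q}+\dots+\ell_{-1})}}{|D^-|}.
\]
Lemma \ref{linear} gives $0<|D^\pm|\le1$, which proves the lower bound. When $s$ increases by one, each side gains or loses at most one sub-block, at the end next to $s$. This involves at most $5p_{n-1}+1$ letters, all of level below $n$. By the formulas above and Lemma \ref{linear}, the ratio $|\kappa^+/\kappa^-|$ changes by a factor of at most $C_*$. For the smallest value of $s$ we have $|\kappa^-|=\eta\ge|\kappa^+|$, and for the largest we have $|\kappa^+|=\eta\ge|\kappa^-|$. So the ratio lies in $[C_*^{-1},C_*]$ for some $s$.
\end{proof}

Fix such an $s$ for each $B$, so that each label has one frame. Let $k_v$ be the number of labels with frame $v$. The frame determines the kept sub-blocks and their labels. To recover $B$, it remains to give the labels of the other sub-blocks and some of the symbols at $(n-1)$-hidden times. There are at most $2^{1-n}\cdot5p_n=80m_n$ such times. Hence
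\begin{equation}\label{kv}
k_v\le e^{5m_nh_{n-1}}N^{80m_n}\le N^{100m_n}=\eta^{-1/4}.
\end{equation}

\subsection{Zigzags}
For each $k\ge1$, fix a smooth $Z_k:\R\to\R$ with
\[
Z_k(u)=u\ \text{ for }|u|\ge20k,\qquad|Z_k(u)-u|\le Ck,\qquad|Z_k'|,|Z_k''|\le C,
\]
such that $\{|Z_k|<1\}$ consists of $2k+1$ intervals, each mapped onto $(-1,1)$ with constant slope $\pm1$. A rounded triangle wave, joined to the diagonal on both sides, will do. Let $Z_{k,j}$ be the affine function which agrees with $Z_k$ on the $j$th interval.

Let $v$ be the frame of a label in $\B_n$, and put $k=k_v$ and $A=\eta^{2/3}\kappa$. By \eqref{kv}, $kA\le\eta^{5/12}\kappa$. So for large $m_n$, uniformly in $v$,
\begin{equation}\label{scales}
8C_*\lambda\kappa\le A,\qquad kA\le\theta\rho\kappa.
\end{equation}
Define
\begin{align*}
L(x)&=\theta(x-c_n)-S(x)+U(x)/2,\\
R_v&=\{(x,y):|L(x)|\le20kA,\ |y-U(x)|\le\rho\kappa\},\\
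\Phi_v(x,y)&=\Big(AZ_k\big(L(x)/A\big)-L(x)\Big)\,\chi\Big(\frac{y-U(x)}{\rho\kappa}\Big).
\end{align*}
Then $\Phi_v$ is supported in $R_v$, and $|\Phi_v|\le CkA\le\eta$. The function $L$ is increasing and $\pm L(c_n\pm2\lambda)\ge0.9\eta>20kA$, so \eqref{boxes} holds. On $R_v$ the first term of \eqref{Gn} is therefore $\theta(x-c_n)$. We record the identity
\begin{equation}\label{identity}
y/2+\theta(x-c_n)-S(x)=L(x)+\big(y-U(x)\big)/2.
\end{equation}

The zigzag letters with frame $v$ are the pairs $(v,j)$, $1\le j\le2k+1$, placed at the marked time $s$. A point of $R_v$ carries $(v,j)$ if $L(x)/A$ lies in the $j$th interval of $Z_k$. We put
\[
g_{(v,j)}(x)=AZ_{k,j}\big(L(x)/A\big)+S(x)-U(x)/2.
\]
Its slope is within $3\eta$ of $\pm\theta$, and its modulus is at most $1.1\eta$ at a point within $2\lambda$ of $c_n$. This gives \eqref{slopes}. We assign distinct values of $j$ to the $k$ labels with frame $v$. The word $w(B)$ is the frame of $B$ with the assigned letter at $s$ and with $\mathbf a_n$ at $0$ and $d$.

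The next lemma says that a point of $R_v$ has to follow the frame.

\begin{lem}\label{follow}
Let $(x,y)\in R_v$ and $|X-S(x)|\le\rho\kappa$. Run \eqref{R} backward from $z_0=(x,y)$, and forward from $x_0=x$ and $b^{-\ell_0}x_1=X$. The resulting points have the times and letters of $v$, until their first coordinates reach the gate of level $n$ at the indices $-q$ and $r$. The relations \eqref{SU} hold.
\end{lem}

\begin{proof}
Since $\kappa\le|\kappa^\pm|$, there are $x_r$ and $x_{-q}$ in the gate for which the right sides of \eqref{SU} equal $X$ and $y$. Solve \eqref{A} on both sides of $s$ with these boundary values. By $(P_1),\dots,(P_{n-1})$, the points $z_i$ with $-q<i<r$ and $i\ne0$ lie in $K_1\cup\dots\cup K_{n-1}$, carry the letters of $v$, and satisfy \eqref{R}. The lemma follows because \eqref{R} is deterministic.
\end{proof}

This argument involves only the levels below $n$, so it applies with $G_0+\dots+G_{n-1}$ in place of $G$. By \eqref{scales} and \eqref{identity}, we may take $X=y/2+\theta(x-c_n)$, which does not depend on $v$. Thus $v$ can be read off from any point of $R_v$, and the boxes are disjoint. This completes the definition of $G_n$, and $|G_n|\le4\eta$.

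We now verify $(P_n)$ for a letter $(v,j)$ at index $0$. The ends of its frame carry $\mathbf a_n$, so $x_{-q}$ and $x_r$ are within $1.1\lambda$ of $a_n$. By \eqref{A}, \eqref{SU} and \eqref{scales},
\[
\big|AZ_{k,j}(L(x_0)/A)\big|=\big|\kappa^+(x_r-a_n)-\tfrac12\kappa^-(x_{-q}-a_n)\big|<A
\]
and $|y_0-U(x_0)|\le\rho\kappa/2$. Hence $z_0$ lies in $R_v$ and carries $(v,j)$, and the cutoff in $\Phi_v$ equals $1$ there. It follows that $G_n(z_0)=g_{(v,j)}(x_0)$.

\subsection{Regularity}\label{s.reg}
For large $m_n$, the first term of \eqref{Gn} has first derivatives bounded by $C\theta$ and second derivatives bounded by $C/\eta$. By \eqref{scales},
\[
|D\Phi_v|\le C\Big(\theta+\frac{kA}{\rho\kappa}\Big)\le C\theta,\qquad
|D^2\Phi_v|\le C\Big(\frac{\theta^2}{A}+\frac{\theta}{\rho\kappa}+\frac{kA}{\rho^2\kappa^2}\Big)\le\frac CA.
\]
Put $\tau=(2b)^{-7p_n}$, so that $\tau\le\theta A$ by Lemma \ref{balance}. As the boxes are disjoint, $|DG_n|\le C\theta\le\varepsilon$ and $|D^2G_n|\le C\theta/\tau$. By \eqref{concave},
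\[
|DG_n(z)-DG_n(z')|\le C\,\frac{\theta}{\omega(\tau)}\,\omega(|z-z'|).
\]
Now $\theta=\tau^{\gamma}$ for some $\gamma>0$ which depends on $n$ but not on $m_n$, and $\tau$ runs through a geometric progression as $m_n$ varies. There are infinitely many values of $m_n$ for which
\begin{equation}\label{choice}
\theta\le2^{-n}\omega(\tau),
\end{equation}
since otherwise monotonicity would give $\omega(t)=O(t^\gamma)$. This is the only use of the hypothesis on $\omega$. We choose such an $m_n$, large enough for all the earlier requirements, and the induction is complete.

The sum $G=\sum G_n$ is of class $C^{1+\omega}$ and satisfies \eqref{Gcond}. It is smooth away from $(1,0)$, the only point where the $K_n$ accumulate. So $f$ has the regularity stated in the theorem.

\subsection{Itineraries}
The \emph{itinerary} of a point of $\Omega$ is the word formed by the times of its visits and the letters they carry. The next lemma shows that it is well defined.

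\begin{lem}\label{itin}
\begin{enumerate}
\item Each visit $z_i$ of an orbit in $\Omega$ carries a letter $\alpha$, and $G(z_i)=g_\alpha(x_i)$. If $\alpha$ has level $n$, then $\ell_{i-1},\ell_i\ge m_n$.
\item A zigzag letter of level $n$ occurs only inside its frame, and the visits at the two ends of the frame lie over the gate of level $n$.
\item A point of $\Omega$ is determined by its itinerary.
\item Every bi-infinite admissible word is an itinerary.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{size}, $G(z_i)\ne0$, so $G(z_i)=G_n(z_i)$ for exactly one $n\ge0$. Since $|G_n|\le4\eta_n$ and $b\ge100$, \eqref{size} gives $\ell_{i-1},\ell_i\ge m_n$. Hence $|G(z_i)|\le1.1\eta_n$ and $0<y_i\le1.1\eta_n$. If $z_i$ is in no box, it follows that $G(z_i)=g_n(x_i)$ and that $x_i$ is in a lap.

Suppose that a visit $z_0$ lies in $R_v$. By \eqref{scales} and \eqref{identity}, Lemma \ref{follow} applies with $X=y_0/2+G(z_0)$. This proves (2). Since $G$ does not vanish at $z_{-q}$ or $z_r$, the points $x_{-q}$ and $x_r$ are in fact within $5\lambda_n$ of $a_n$. By \eqref{SU}, both $|X-S(x_0)|$ and $|y_0-U(x_0)|$ are at most $5C_*\lambda_n\kappa$. So the cutoff in $\Phi_v$ equals $1$ at $z_0$, and \eqref{identity} gives
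\[
\big|AZ_k(L(x_0)/A)\big|=\big|X-S(x_0)-\tfrac12(y_0-U(x_0))\big|<A.
\]
Thus $z_0$ carries some $(v,j)$ and $G(z_0)=g_{(v,j)}(x_0)$. This proves (1).

Let two orbits have the same itinerary, with visits $z_i$ and $z_i'$, and put $m=\min\{\ell_{i-1},\ell_i\}$. We claim that $|g_{\alpha_i}'|\ge4b^{-m}$ between $x_i$ and $x_i'$. For a zigzag letter this follows from \eqref{slopes}. For a lap, the two values of $g_{\alpha_i}$ have the same sign and modulus at least $0.4b^{-m}$, and the claim follows from monotonicity and $|g_{\alpha_i}'|\ge10|g_{\alpha_i}|$. Subtracting the two copies of \eqref{R} gives $4|x_i-x_i'|\le\frac32\sup_j|x_j-x_j'|$, which proves (3).

Part (4) follows from Lemma \ref{linear}, the properties $(P_n)$ and Lemma \ref{return}.
\end{proof}

\subsection{Invariant measures}
The \emph{span} of a zigzag letter in an itinerary is the open time interval between the ends of its frame. A span of level $n'$ contains no visit to a gate of level $n\ge n'$, and so it contains neither end of a span of level $n$. Therefore two spans are either disjoint or nested, and distinct spans of the same level are disjoint. Let $\Lambda\subset\Omega$ be the invariant Borel set of points for which some time lies in infinitely many spans.

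\medskip\noindent\emph{Step 1. An ergodic measure carried by $\Omega\setminus\Lambda$ has entropy less than $h$.}
For these orbits, every span lies in a maximal one. Call a visit \emph{free} if it lies in no span. The ends of a maximal span are free. Cut the itinerary at the free visits. By Lemma \ref{itin}, each piece has one of two forms:
\begin{itemize}
\item one of at most six laps of some level $n\ge0$, followed by at least $m_n$ blanks;
\item one of the three laps in the gate of some level $n\ge1$, followed by the inside of a frame $v$ of level $n$, filled with one of $2k_v+1$ zigzag letters.
\end{itemize}
Since $3(2k_v+1)\le9k_v$, it follows from \eqref{m0} and \eqref{count} that the sum of $e^{-h|u|}$ over all possible pieces $u$ is at most
\[
\frac12+9\sum_{n\ge1}\sum_{B\in\B_n}e^{-h|B|}\le\frac12+\frac9{99}<1.
\]
The claim follows from Lemma \ref{itin}(3) and Lemma \ref{tiles}.

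\medskip\noindent\emph{Step 2. The map $\iota$.}
Let $Y''$ be the set of $\xi\in Y'$ such that each time, for all large $n$, is not $n$-hidden and lies in a kept sub-block of its $n$-block. The proportion of times in an $n$-block which fail this is at most $2^{-n}+5m_n/p_n\le2^{1-n}$. By the ergodic theorem and the Borel--Cantelli lemma, $Y''$ has full measure for every non-atomic ergodic measure.

For $\xi\in Y''$, let $B_n$ be the label of the $n$-block containing $0$, and write $w(B_n)$ on the closure of that block. For large $n$, the word $w(B_{n+1})$ extends $w(B_n)$ by more than $m_{n+1}$ on both sides. The limit is a bi-infinite admissible word, and starting from another time gives the same limit. Let $\iota(\xi)\in\Lambda$ be the point with this itinerary. Then $\iota$ is Borel and $\iota\circ\sigma=f\circ\iota$. The word $w(B_n)$ determines $B_n$, and every symbol of $\xi$ is eventually recorded in $B_n$. So $\iota$ is injective.

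\medskip\noindent\emph{Step 3. An ergodic measure $\nu$ of positive entropy carried by $\Lambda$ equals $\iota_*\mu$ for a non-atomic ergodic measure $\mu$ on $Y$.}
Let $z\in\Lambda$. A span which is strictly inside a span of level $n+1$ is contained in a kept sub-block of its frame. The interior of this sub-block is a span of level $n$, at distance more than $m_{n+1}$ from both ends of the larger span. Hence, for all large $n$, the time $0$ lies in a span $J_n$ of level $n$, and these spans exhaust the line. Since $J_n$ comes from a kept sub-block, the itinerary on its closure is $w(B_n)$ for a unique $B_n\in\B_n$. Moreover, $B_n$ is the label of the corresponding sub-block of $B_{n+1}$.

The labels $B_n$ therefore fit together to give sets $T_j^z\subset\Z$ for $j\ge1$ and a partially defined sequence $\pi(z)$, all depending equivariantly on $z$. The proportion of times in the block of $B_n$ at which $\pi(z)$ is undefined is at most $2^{-n}$. By the ergodic theorem, $\pi(z)$ is defined everywhere for $\nu$-almost every $z$. For such $z$, every finite portion of $(\pi(z),T_1^z,\dots,T_j^z)$ agrees with that of $(\xi,T_1(\xi),\dots,T_j(\xi))$ for some $\xi\in Y'$. In particular $\pi(z)\in Y$. The sequence $\pi(z)$ and the sets $T_j^z$ determine $J_n$ and $B_n$ for large $n$, and so they determine $z$.

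Put $\mu=\pi_*\nu$. Suppose that $\mu$ is carried by a periodic orbit. By Lemma \ref{markers}(3), each process $(\pi(z),T_1^z,\dots,T_j^z)$ then has a bounded number of words of each length. These processes increase with $j$ and generate, so $\nu$ has zero entropy, contrary to assumption. Thus $\mu$ is non-atomic, and $\pi(z)\in Y''$ almost surely. By Lemma \ref{markers}(2), $T_j^z=T_j(\pi(z))$ for all $j$. Hence $z=\iota(\pi(z))$ and $\nu=\iota_*\mu$.

\medskip\noindent\emph{Step 4. Conclusion.}
By Lemma \ref{return} and Steps 1 and 3, every ergodic measure for $f$ with entropy at least $h$ has the form $\iota_*\mu$. The map $\iota$ is an isomorphism between $\mu$ and $\iota_*\mu$. The subshift $Y$ has ergodic MMEs, and they are non-atomic because $h>0$. So $\htop(f)=h$, and $\iota_*$ is a bijection between the ergodic MMEs. By the ergodic decomposition, it is a bijection between all the MMEs.

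Finally, write out all the words $w(B)$, each infinitely often in both directions, with enough blanks between them to obtain an admissible word. By Lemma \ref{linear}, the orbit with this itinerary accumulates on every point of $\iota(Y'')$. This proves Theorem \ref{main}.\qed

\section{MMEs for surface diffeomorphisms and their suspensions}\label{s.app}

Throughout this section, $M$ is a closed surface.

\subsection{Prescribing a unique MME}
The MME of a $C^1$ diffeomorphism has finite entropy. In positive entropy there is no other restriction on its isomorphism type.

\begin{cor}\label{unique}
Let $\omega$ be a modulus of continuity which is not H\"older. Every ergodic automorphism of a standard probability space with finite positive entropy is isomorphic to the unique MME of a $C^{1+\omega}$ diffeomorphism of $M$.
\end{cor}

By the Jewett--Krieger theorem \cite{Kr}, such an automorphism is isomorphic to a uniquely ergodic subshift on a finite alphabet, and we apply Theorem \ref{main} to that subshift. For instance, the unique MME can have an irrational eigenvalue, be weakly mixing without being mixing, or have the $K$ property without being Bernoulli.

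\subsection{The number of ergodic MMEs}

\begin{cor}\label{number}
Let $\omega$ be a modulus of continuity which is not H\"older. For a $C^{1+\omega}$ diffeomorphism of $M$ with positive entropy, the set of ergodic MMEs can have any positive finite cardinality, be countably infinite, or be uncountable. In each case all the MMEs can be carried by one compact transitive set.
\end{cor}

For a finite number, let $Y$ be a disjoint union of full shifts on two symbols. A subshift of positive entropy with a countable infinity of ergodic MMEs is given in \cite[Lemma 8]{B05}. For the last case, let $Y=Y_0\times\{0,1\}^\Z$, where $Y_0$ is the closure of the union of all Sturmian shifts. Since $Y_0$ has zero entropy, the product of any Sturmian measure with the $(\frac12,\frac12)$-Bernoulli measure is an ergodic MME.

A countable state Markov shift of finite positive entropy has at most one ergodic MME on each irreducible component. So the last example is not Borel isomorphic to a Markov shift, even after discarding sets which carry only zero entropy measures. Thus the structure theorem of \cite{BB} does not extend to class $C^1$.

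\subsection{The exact threshold}

\begin{cor}\label{threshold}
For a modulus of continuity $\omega$, the following are equivalent.
\begin{enumerate}
\item The modulus $\omega$ is H\"older.
\item Every $C^{1+\omega}$ diffeomorphism of $M$ with positive entropy has at most countably many ergodic MMEs.
\item For every such diffeomorphism, each ergodic MME is isomorphic to the product of a Bernoulli shift and a finite rotation.
\end{enumerate}
\end{cor}

The implications from (1) to (2) and (3) are Sarig's theorems \cite{S13,S11}. If (1) fails, then (2) fails by Corollary \ref{number}, and (3) fails by Corollary \ref{unique} applied to the product of a Bernoulli shift and an irrational rotation.

\subsection{Three-dimensional flows}
Lima and Sarig \cite{LS} proved that a non-vanishing $C^{1+\alpha}$ vector field with positive entropy on a closed three-manifold has at most countably many ergodic MMEs. Here too the H\"older condition is sharp, and the behavior found in \cite{KT2} for topological suspensions occurs for differentiable flows.

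\begin{cor}
Let $\omega$ and $Y$ be as in Theorem \ref{main}. There is a non-vanishing $C^{1+\omega}$ vector field on $M\times S^1$ whose MMEs correspond bijectively to the MMEs of $Y$, each being isomorphic to the suspension of the corresponding measure under the constant roof $1$.
\end{cor}

Indeed, the map $F=\varphi_1^{-1}\circ f$ of \S\ref{s.return} is within $1/2$ of the identity in $C^1$. So $F_s=\mathrm{id}+s(F-\mathrm{id})$ is an isotopy, generated by the $C^{1+\omega}$ field $(F-\mathrm{id})\circ F_s^{-1}$. Follow it by the flow $\varphi_t$, and reparametrize both parts to be stationary near their endpoints. This gives a $C^{1+\omega}$ vector field on $M\times S^1$ whose flow is the suspension of $f$ with roof $1$. By Abramov's formula, its MMEs are the lifts of the MMEs of $f$.

\end{document}
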